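\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{\textbf{Spectral convergence for high contrast elliptic problems without periodicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study divergence form elliptic operators $A_\eps$ on $\R^n$ with the double porosity scaling, including systems such as linear elasticity. The medium need not be periodic or stationary. We assume only an extension property for the stiff phase and the Friedrichs inequality for the soft one. Such operators need not homogenize. We prove that their spectra nevertheless converge in the sense of Hausdorff as $\eps\to0$, and we identify the limit. In particular, this determines the limit spectrum of stationary ergodic high contrast media, which had been found under a finite range assumption on the correlations. The distance from a point of the limit set to the spectrum obeys a summability bound over dyadic scales which does not depend on the arrangement of the phases. For scalar equations we find exactly which exponential weights admit resolvent estimates uniform in $\eps$. As a by-product, the number of spectral gaps of relative width at least $w$ of an arbitrary uniformly elliptic operator is at most $Cw^{-3}\log(2/w)$, where $C$ depends only on the dimensions and the ellipticity constant.
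\end{abstract}

\section{Introduction}

This paper concerns a composite which fills the whole space, has a microstructure of size $\eps$, and in which one phase is softer than the other by the factor $\eps^2$. Physical examples are arrays of high index dielectric rods and locally resonant elastic materials. The question is which frequencies belong to the spectrum of the corresponding operator $A_\eps$ when $\eps$ is small. We answer it with no assumption of order, deterministic or statistical, on the arrangement of the phases.

For periodic media the answer is due to Zhikov \cite{Zh1,Zh2} and to Hempel and Lienau \cite{HL}. The spectra converge to the union of the Dirichlet spectrum of the soft phase and the set where an explicit function $\beta(\lambda)$ is non-negative. See \cite{ZhP} for elasticity and \cite{Cooper} for more general periodic geometries. Random media behave differently, because large atypical regions contribute spectrum which the homogenized operator does not see. For stationary ergodic media with bounded inclusions, Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV} introduced a `worst case' version $\beta_\infty$ of Zhikov's function and a corresponding set $\G$. They proved that all limit points of the spectra lie in $\G$. They obtained the converse inclusion when the correlations have finite range, using independence to find large, nearly periodic regions. Systems are treated along the same lines in \cite{CapSys}. To our knowledge the converse inclusion, and even the existence of the limit, has remained open for general ergodic media.

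We prove that $\G$ is always the limit, and that no probabilistic structure is needed. The soft phase may be rough, and it may be connected and unbounded. The convergence has a quantitative form which is uniform over all media. For scalar equations we also determine the optimal rate of exponential decay in the gaps. The earlier rates, in \cite{Ch} for periodic and in \cite{CapDef} for random media, involve the pointwise size of the stiff coefficient. The optimal rate is faster, already in the periodic case.

Our starting point is the proof of uniform exponential decay given by Cherdantsev \cite{Ch}. There a solution is split into an extension from the stiff phase and a remainder in the soft phase. The remainder is eliminated through the resolvent of the soft operator, and Agmon's weight \cite{Agmon} is applied to the extension alone. We add a corrector to the weight, as is done for periodic heat kernels, cf.\ \cite{Norris}. The argument then works as long as a certain subadditive function of cubes is negative on all large cubes. The main new step is the converse. In a large cube on which a strictly convex perturbation of this function is almost maximal, the medium is forced to be almost homogeneous, and so it carries plane waves. The subadditive energy is that of Dal Maso and Modica \cite{DM}. The principle that a small defect of additivity makes minimizers almost affine is taken from Armstrong and Smart \cite{AS}. Maximizing over positions, instead of taking expectations, is a deterministic analogue of ergodic optimization \cite{Jen}.

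The paper is arranged as follows. Section \ref{s2} formulates the problem and the main results. Section \ref{s3} proves the uniform decay estimate, using a two-scale lemma established in Section \ref{s4}. Section \ref{s5} selects the extremal cubes, and Section \ref{s6} builds approximate eigenfunctions in them. In Section \ref{s7} we complete the proofs and give consequences for random media, for arbitrary arrays of identical inclusions, and for uniformly elliptic operators.

\section{Notation, problem formulation, limit set and the main results}\label{s2}

Let $n\ge2$ and $N\ge1$. The \emph{soft phase} is a measurable set $F_0\subset\R^n$, and the \emph{stiff phase} is $F_1=\R^n\setminus F_0$. The coefficient $a(y)$ is a symmetric linear map on real $N\times n$ matrices, and $\varrho(y)$ is a scalar density. Both are measurable, and for some $\nu\in(0,1]$
\begin{equation}\label{ell}
\nu|\Pi P|^2\le a(y)P\cdot P\le\nu^{-1}|\Pi P|^2,\qquad \nu\le\varrho(y)\le\nu^{-1}.
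\end{equation}
Here either $\Pi P=P$, or $N=n$ and $\Pi P=\frac12(P+P^{\mathsf T})$, which is the case of elasticity. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and put
\[
V=H^1(\R^n;\R^N),\qquad V_0=\{v\in V:\ v=0\text{ a.e.\ on }F_1\}.
\]
Recall that $\|\nabla u\|^2\le2\|\Pi\nabla u\|^2$ on $V$, and that $\nabla v=0$ a.e.\ on $F_1$ for $v\in V_0$. Throughout the paper we assume that, for some constant $C_0$,
\begin{itemize}
\item[(H1)] $\|v\|\le C_0\|\nabla v\|$ for all $v\in V_0$;
\item[(H2)] for every $u\in V$ there is $\wt u\in V$ with $u-\wt u\in V_0$ and $\|\nabla\wt u\|\le C_0\|\Pi\nabla u\|_{L^2(F_1)}$.
\end{itemize}
These conditions hold for separated inclusions of bounded diameter which admit the usual extension lemma with a common constant \cite[\S3.1]{JKO}; this is the geometry of \cite{CCV,CapSys}. For $\Pi P=P$ they also hold when $F_1$ is a connected periodic Lipschitz domain \cite{ACDP}, and they are preserved by bi-Lipschitz maps of $\R^n$. The case $F_0=\emptyset$ is allowed.

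Let $0<\eps\le1$. For a function $f$ of $y$ we write $f^\eps(x)=f(x/\eps)$. Our operator is
\begin{equation}
A_\eps u=-\frac1{\varrho^\eps}\nabla\cdot\big(a(x,\eps)\nabla u\big),\qquad
a(x,\eps)=\begin{cases}a^\eps(x),&x\in\eps F_1,\\ \eps^2a^\eps(x),&x\in\eps F_0.\end{cases}
\end{equation}
It is self-adjoint for the inner product $(u,w)=\int\varrho^\eps u\cdot w\,dx$, and is defined by the form $q_1+q_0$ on $V$, where $q_i(u,w)=\int_{\eps F_i}a(x,\eps)\nabla u\cdot\nabla w\,dx$. For real $\lambda$ we put
\begin{gather*}
B_\eps(u,w)=q_1(u,w)+q_0(u,w)-\lambda(u,w),\qquad |\nabla u|_\eps^2=a(x,\eps)\nabla u\cdot\nabla u,\\
\|u\|_\eps^2=q_1(u,u)+q_0(u,u)+(u,u),\qquad [u]^2=\|u\|^2+\eps^2\|\nabla u\|^2 .
\end{gather*}
Let $V_0^\eps$ be the space $V_0$ for the set $\eps F_0$. We have $[u]\le C\|u\|_\eps$ on $V$, and the two norms are equivalent on $V_0^\eps$. By (H1), (H2) and scaling, every $u\in V$ splits as $u=\wt u+v$ with $v\in V_0^\eps$ and
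\begin{equation}\label{split}
\|\nabla\wt u\|^2\le Cq_1(u,u),\qquad C^{-1}\|u\|_\eps\le\|\wt u\|_{H^1}+[v]\le C\|u\|_\eps .
\end{equation}

The form $q_0$ on $V_0^\eps$ defines a self-adjoint operator in the $L^2$-closure of $V_0^\eps$. Up to unitary equivalence this operator does not depend on $\eps$, and we denote it by $T$. It is the Dirichlet operator of the soft phase. For $\lambda\notin\sigma(T)$ the spectral theorem gives
\begin{equation}\label{soft}
[v]\le C\sup\{|B_\eps(v,z)|:\ z\in V_0^\eps,\ [z]\le1\},\qquad v\in V_0^\eps .
\end{equation}
Unless stated otherwise, constants depend only on $n$, $N$, $\nu$, $C_0$, $\lambda$, the vectors $p$, $\omega$ introduced below, and, when $\lambda\notin\sigma(T)$, on $\dist(\lambda,\sigma(T))$.

\begin{lemma}\label{lb}
For real $\lambda\notin\sigma(T)$ there is a unique $N\times N$ matrix function $b$ which vanishes on $F_1$, has bounded $H^1$ norms on unit cubes, and satisfies
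\begin{equation}\label{beq}
B_1(b\xi,z)=\int\varrho\,\xi\cdot z\,dy
\end{equation}
for all $\xi\in\R^N$ and all compactly supported $z\in V_0$. These $H^1$ norms are at most $C$.
\end{lemma}
\begin{proof}
We argue as Combes and Thomas \cite{CT}. Let $\psi=-\alpha|y-y_0|$ with $0<\alpha\le1$. On $V_0$ the form $B_1(e^{-\psi}v,e^\psi z)$ differs from $B_1(v,z)$ by at most $C\alpha[v][z]$. By (\ref{soft}), for small $\alpha$ it defines an isomorphism of $V_0$ onto its dual, with inverse bounded independently of $y_0$. Hence (\ref{beq}) has exactly one solution with $e^\psi b\xi\in V_0$, and $\|e^\psi b\xi\|_{H^1}\le C|\xi|$. The class in which this solution is unique does not depend on $y_0$, which gives all the assertions.
\end{proof}

Let $\mathcal C_L$ be the family of all cubes of side $L$ with edges parallel to the axes, and let $\langle\cdot\rangle_Q$ denote the mean over $Q$. Define
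\begin{equation}\label{Z}
Z(y)=\varrho(y)\big(\lambda I+\lambda^2b(y)\big),\qquad Z(Q)=\langle Z\rangle_Q .
\end{equation}
Following \cite{CCV}, we set
\begin{gather}
\beta_\infty(\lambda)=\lim_{L\to\infty}\ \sup_{Q\in\mathcal C_L}\ \max_{|\xi|=1}Z(Q)\xi\cdot\xi,\label{beta}\\
\G=\sigma(T)\cup\{\lambda\in\R\setminus\sigma(T):\ \beta_\infty(\lambda)\ge0\}.\label{G}
\end{gather}
Our main result is the following.

\begin{theorem}\label{th1}
Assume (\ref{ell}), (H1) and (H2). Then $\sigma(A_\eps)$ converges to $\G$ in the sense of Hausdorff. That is, $\dist(\lambda,\sigma(A_\eps))\to0$ as $\eps\to0$ for every $\lambda\in\G$, and every real $\lambda\notin\G$ has a neighbourhood which is free of $\sigma(A_\eps)$ for all small $\eps$. Moreover, for $\lambda\in\G$ and every $\eps\in(0,1]$,
\begin{equation}\label{sum}
\sum_{i=0}^\infty\dist\big(\lambda,\sigma(A_{2^{-i}\eps})\big)^8\le C .
\end{equation}
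The constant depends on the medium only through $\nu$, $C_0$ and, if $\lambda\notin\sigma(T)$, $\dist(\lambda,\sigma(T))$.
\end{theorem}

To describe the decay in the gaps, let $0<\delta\le1$, and put $a_\delta=a$ on $F_1$ and $a_\delta=\delta a$ on $F_0$. For $\omega\in\R^n$ define a symmetric matrix $J_\delta(Q,\omega)$ by
\begin{equation}\label{J}
J_\delta(Q,\omega)\xi\cdot\xi=\min\big\{\langle a_\delta\nabla h\cdot\nabla h\rangle_Q:\ h\in(\omega\cdot y)\xi+H^1_0(Q;\R^N)\big\}.
\end{equation}
For $N=1$ set
\begin{equation}\label{H}
H_\delta(p,\lambda)=\lim_{L\to\infty}\sup_{Q\in\mathcal C_L}\big(J_\delta(Q,p)+Z(Q)\big),\qquad H(p,\lambda)=\lim_{\delta\downarrow0}H_\delta(p,\lambda).
\end{equation}
The limits in $L$ in (\ref{beta}) and (\ref{H}) exist by Lemma \ref{llim} below, and $H_\delta$ is non-decreasing in $\delta$. The function $H(\cdot,\lambda)$ is finite, even and convex, hence continuous, and $H(0,\lambda)=\beta_\infty(\lambda)$.

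\begin{theorem}\label{th2}
Let $N=1$ and $\lambda\in\R\setminus\G$. For small $\eps$, let $M_\eps(p)\in(0,\infty]$ be the best constant in the inequality
\[
\|e^{p\cdot x}(A_\eps-\lambda)^{-1}f\|\le M_\eps(p)\,\|e^{p\cdot x}f\|
\]
for compactly supported $f\in L^2(\R^n)$. If $H(p,\lambda)<0$, then $M_\eps(p)$ remains bounded as $\eps\to0$. If $H(p,\lambda)\ge0$, then $M_\eps(p)\to\infty$.
\end{theorem}

We begin with the decay estimate, which gives one half of each theorem.

\section{Uniform exponential decay in the gaps}\label{s3}

\begin{theorem}\label{th3}
Let $\lambda\in\R\setminus\sigma(T)$, and suppose that either
\[
\text{\rm(a)}\ \ p=0\text{ and }\beta_\infty(\lambda)<0,\qquad\text{or}\qquad\text{\rm(b)}\ \ N=1\text{ and }H(p,\lambda)<0 .
\]
Then there are $\eps_0>0$ and $C$, depending on the medium, with the following property. Let $\eps<\eps_0$ and $|\mu-\lambda|<\eps_0$, and let $u\in V$ and $0\le f\in L^2(\R^n)$ satisfy
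\begin{equation}\label{hyp}
|q_1(u,w)+q_0(u,w)-\mu(u,w)|\le\int f\,\big(|w|+|\nabla w|_\eps\big)\,dx\qquad\text{for all }w\in V.
\end{equation}
Then $\|e^{p\cdot x}u\|\le C\|e^{p\cdot x}f\|$.
\end{theorem}

\begin{proof}
We construct a bounded weight $g$ adapted to the microstructure and split $gu$ into a slow and a fast part. We then express the fast part through the slow one, and test the equation with the weighted slow part.

\textbf{Step 1.} In case (a) choose $\kappa>0$ and $L\ge1$ such that $Z(Q)\xi\cdot\xi\le-\kappa|\xi|^2$ for all $Q\in\mathcal C_L$, and put $h=0$, $\delta=1$. In case (b) choose $\kappa>0$, $\delta$ and $L\ge1$ such that $J_\delta(Q,p)+Z(Q)\le-\kappa$ for all $Q\in\mathcal C_L$. Tile $\R^n$ by cubes of side $L$. In case (b) let $h\in H^1_{\rm loc}$ be equal, in each tile, to the minimizer in (\ref{J}) with $\omega=p$, $\xi=1$. In both cases the function
\[
G=G_0I+Z,\qquad G_0=a_\delta\nabla h\cdot\nabla h,
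\]
satisfies, on every tile $Q$,
\begin{equation}\label{Gneg}
\langle|G|\rangle_Q\le C,\qquad \langle G\rangle_Q\,\xi\cdot\xi\le-\kappa|\xi|^2 .
\end{equation}
In this section and the next, constants may depend on $\kappa$, $\delta$ and $L$. They do not depend on $\eps$, $\eps_0$ or the truncation level $M$ introduced below.

In case (b) the maximum principle shows that $\chi=h-p\cdot y$ is bounded by $C$. For smooth $w$, test the equation for $h$ in a tile $Q$ with $\chi w^2\in H^1_0(Q)$. This gives
\[
\int_QG_0w^2\,dy=\int_Qa_\delta\nabla h\cdot\big(p\,w^2-2\chi w\nabla w\big)\,dy,
\]
and hence $\int_Q|\nabla h|^2w^2\le C\int_Q(w^2+|\nabla w|^2)$. Put $\psi(x)=\eps h(x/\eps)$. Summing over the tiles and rescaling, we obtain
\begin{equation}\label{mult}
|\psi-p\cdot x|\le C\eps,\qquad \big\||\nabla\psi|\,w\big\|\le C[w]\quad(w\in V).
\end{equation}
This is trivially true in case (a), where $\psi=0$.

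For $M>0$ let $\psi_M=\max(-M,\min(\psi,M))$ and $g=e^{\psi_M}$. At almost every point $\nabla\psi_M$ equals $\nabla\psi$ or $0$. By (\ref{mult}), multiplication by $g^{\pm1}$ preserves $V$. Apply (\ref{hyp}) with $gw$ in place of $w$. Its left hand side is the absolute value of
\[
\int a(x,\eps)\big(\nabla(gu)-gu\nabla\psi_M\big)\cdot\big(\nabla w+w\nabla\psi_M\big)\,dx-\mu(gu,w).
\]
By (\ref{mult}), the terms containing $\nabla\psi_M$ contribute at most $C\eps[gu][w]$ on $\eps F_0$, and the right hand side of (\ref{hyp}) is at most $C\|gf\|\|w\|_\eps$. Therefore
\begin{multline}\label{main}
\Big|\int_{\eps F_1}a^\eps\big(\nabla(gu)-gu\nabla\psi_M\big)\cdot\big(\nabla w+w\nabla\psi_M\big)\,dx\\
+q_0(gu,w)-\lambda(gu,w)\Big|\le C\mathcal F\|w\|_\eps,
\end{multline}
where $\mathcal F=\|gf\|+\eps_0\|gu\|_\eps$.

\textbf{Step 2.} Split $gu=\wt u+v$ as in (\ref{split}). Then $\eps\|\wt u\|_{H^1}\le C\mathcal F$. Let $\overline u$ be the convolution of $\wt u$ with a standard mollifier of radius $\eps$, so that
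\begin{equation}\label{moll}
[\wt u-\overline u]\le C\eps\|\nabla\wt u\|\le C\mathcal F.
\end{equation}
We use the following lemma, whose proof is in Section \ref{s4}.

\begin{lemma}\label{l2s}
For every $\wt u\in V$ we have $b^\eps\overline u\in V_0^\eps$, $[b^\eps\overline u]\le C\|\wt u\|_{H^1}$, and
\begin{gather}
|B_\eps(b^\eps\overline u,z)-(\wt u,z)|\le C\eps\|\wt u\|_{H^1}[z]\qquad(z\in V_0^\eps),\label{l1}\\
\int G^\eps\overline u\cdot\overline u\,dx\le-\kappa\|\wt u\|^2+C\eps\|\wt u\|_{H^1}^2 .\label{l2}
\end{gather}
\end{lemma}

Take $w=z\in V_0^\eps$ in (\ref{main}). The integral over $\eps F_1$ vanishes, and $|q_0(\wt u,z)|\le C\eps\|\nabla\wt u\|[z]$. Hence $|B_\eps(v,z)-\lambda(\wt u,z)|\le C\mathcal F[z]$. By (\ref{l1}) and (\ref{soft}),
\begin{equation}\label{fast}
[v-\lambda b^\eps\overline u]\le C\mathcal F,\qquad [v]\le C\big(\|\wt u\|_{H^1}+\mathcal F\big).
\end{equation}

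\textbf{Step 3.} Now take $w=\wt u$ in (\ref{main}). Since $gu=\wt u$ on $\eps F_1$, the integral over $\eps F_1$ equals
\[
q_1(\wt u,\wt u)-\int_{\eps F_1}a^\eps\nabla\psi_M\cdot\nabla\psi_M\,|\wt u|^2dx\ \ge\ q_1(\wt u,\wt u)-\int G_0^\eps|\wt u|^2dx .
\]
By (\ref{mult}) and (\ref{moll}), replacing $\wt u$ by $\overline u$ in the last integral changes it by at most $C[\wt u-\overline u][\wt u+\overline u]\le C\mathcal F\|gu\|_\eps$. Next, $|q_0(gu,\wt u)|\le C\eps[gu]\|\nabla\wt u\|\le C\mathcal F\|gu\|_\eps$. Finally, (\ref{moll}) and (\ref{fast}) give
\[
\Big|\lambda(\wt u+v,\wt u)-\int Z^\eps\overline u\cdot\overline u\,dx\Big|\le C\mathcal F\|gu\|_\eps .
\]
Combining these estimates with (\ref{l2}), we find
\[
q_1(\wt u,\wt u)+\kappa\|\wt u\|^2\le C\mathcal F\|gu\|_\eps .
\]
The left hand side controls $\|\wt u\|_{H^1}^2$, by (\ref{split}). With (\ref{fast}) this gives $\|gu\|_\eps^2\le C\mathcal F\|gu\|_\eps+C\mathcal F^2$, so that
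\[
\|gu\|_\eps\le C\|gf\|+C\eps_0\|gu\|_\eps .
\]

\textbf{Step 4.} Fix $\eps_0$ so small that the last term can be absorbed. We may assume $e^{p\cdot x}f\in L^2$. Since $g\le\max(1,e^\psi)$, we can let $M\to\infty$, using dominated convergence on the right and Fatou's lemma on the left. The first bound in (\ref{mult}) completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{th3} applies to modes localized on a defect. Let $N=1$, and change $a(x,\eps)$ inside a fixed ball $\{|x|<r\}$ to any coefficient which is elliptic for each $\eps$. Let $u$ be a normalized eigenfunction of the new operator, with eigenvalue $\mu$ close to $\lambda\notin\G$. Take a fixed smooth $\zeta$ which is $0$ for $|x|\le r$ and $1$ for $|x|\ge r+1$. Then $\zeta u$ satisfies (\ref{hyp}) with $f=C(|u|+|\nabla u|_\eps)\mathbf 1_{\{r<|x|<r+1\}}$, and $\|f\|\le C$. Hence $\|e^{p\cdot x}u\|\le C$ uniformly in $\eps$ whenever $H(p,\lambda)<0$.
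\end{remark}

\begin{remark}
For a periodic medium, $J_\delta(Q,p)$ converges to the homogenized energy of $a_\delta$ uniformly in the position of $Q$ \cite{JKO}. Therefore $H(p,\lambda)=A^{\rm hom}p\cdot p+\beta(\lambda)$, where $A^{\rm hom}$ is the homogenized matrix of the perforated medium and $\beta$ is Zhikov's function. If the stiff coefficient is a constant $a_1$ and $F_0$ has positive measure, then $A^{\rm hom}<a_1I$. The ellipsoid $\{H<0\}$ is thus strictly larger than the ball $|p|<\sqrt{-\beta(\lambda)/a_1}$ obtained in \cite{Ch}.
\end{remark}

\section{Proof of Lemma \ref{l2s}}\label{s4}

\begin{proof}
\textbf{Step 1.} For each tile $Q$ let $m_Q$ and $m_Q'$ be the suprema of $|\overline u|$ and $|\nabla\overline u|$ over $\eps Q$. The Cauchy--Schwarz inequality bounds them by $C\eps^{-n/2}$ times the $L^2$ norms of $\wt u$ and $\nabla\wt u$ over the $\eps$-neighbourhood of $\eps Q$. These neighbourhoods have bounded overlap, so
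\begin{equation}\label{sup}
\eps^n\sum_Qm_Q^2\le C\|\wt u\|^2,\qquad \eps^n\sum_Q(m_Q')^2\le C\|\nabla\wt u\|^2 .
\end{equation}
Put $\mathsf b=|b^\eps|+\eps|\nabla(b^\eps)|$. By Lemma \ref{lb}, $\int_{\eps Q}\mathsf b^2dx\le C\eps^n$. Hence
\begin{equation}\label{bu}
\big\|\mathsf b\,|\overline u|\big\|\le C\|\wt u\|,\qquad \big\|\mathsf b\,|\nabla\overline u|\big\|\le C\|\nabla\wt u\| .
\end{equation}
This proves that $b^\eps\overline u\in V_0^\eps$ and gives the bound for $[b^\eps\overline u]$.

\textbf{Step 2.} Let $U$ be a smooth vector function with components $U_i$, and let $b_i$ be the columns of $b$. Let $z\in H^1_{\rm loc}$ vanish on $\eps F_1$, and suppose that $U$ or $z$ has compact support. By (\ref{beq}), $\sum_iB_\eps(b_i^\eps,U_iz)=(U,z)$. Also
\[
B_\eps(U_ib_i^\eps,z)-B_\eps(b_i^\eps,U_iz)=\eps^2\int_{\eps F_0}\Big(a^\eps(b_i^\eps\otimes\nabla U_i)\cdot\nabla z-a^\eps\nabla(b_i^\eps)\cdot(z\otimes\nabla U_i)\Big)dx .
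\]
Consequently
\begin{equation}\label{comm}
|B_\eps(b^\eps U,z)-(U,z)|\le C\eps\int\mathsf b\,|\nabla U|\,\big(|z|+\eps|\nabla z|\big)\,dx .
\end{equation}
Take $U=\overline u$, and use (\ref{bu}) and $\|\wt u-\overline u\|\le C\eps\|\nabla\wt u\|$. This gives (\ref{l1}) for compactly supported $z$, and such functions are dense in $V_0^\eps$.

\textbf{Step 3.} On $\eps Q$ the oscillation of $\overline u\otimes\overline u$ is at most $C\eps m_Qm_Q'$, while $G^\eps-\langle G\rangle_Q$ has mean zero. By (\ref{Gneg}),
\[
\int_{\eps Q}G^\eps\overline u\cdot\overline u\,dx\le-\kappa\int_{\eps Q}|\overline u|^2dx+C\eps^{n+1}m_Qm_Q' .
\]
Sum over the tiles, and use (\ref{sup}) and $\|\overline u\|^2\ge\|\wt u\|^2-C\eps\|\wt u\|_{H^1}^2$. We obtain (\ref{l2}).
\end{proof}

\section{Some properties of extremal cubes}\label{s5}

Fix $\lambda\notin\sigma(T)$, $\omega\in\R^n$ and $\delta\in(0,1]$, and write $J(Q)=J_\delta(Q,\omega)$. From now on \emph{constants do not depend on $\delta$}. Matrices carry the Frobenius norm. For $Q\in\mathcal C_L$ with $L\ge1$,
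\begin{equation}\label{bounds}
\tfrac12\nu\delta|\omega|^2I\le J(Q)\le\nu^{-1}|\omega|^2I,\qquad |Z(Q)|\le C,\qquad |Z(Q)-Z(Q)^{\mathsf T}|\le C/L .
\end{equation}
The bounds for $J$ follow from Jensen's inequality and from the affine competitor in (\ref{J}). The bound for $Z$ follows from Lemma \ref{lb}. For the last estimate put $\zeta=(1-\dist(y,Q))_+$. Test the equation for $b\xi$ with $\zeta b\xi'$, test the equation for $b\xi'$ with $\zeta b\xi$, and subtract. Only terms containing $\nabla\zeta$ remain on the left. So for unit $\xi,\xi'$ we get $\int_Q\varrho\,(\xi\cdot b\xi'-\xi'\cdot b\xi)\,dy=O(L^{n-1})$.

\begin{lemma}\label{llim}
Let $\Phi(J,Z)$ be a finite convex function of two matrices, which is non-decreasing in $J$ on the cone of non-negative symmetric matrices. Put $m(L)=\sup_{Q\in\mathcal C_L}\Phi(J(Q),Z(Q))$ for $L\ge1$. Then $m(jL)\le m(L)$ for every integer $j\ge1$, and $m(L)\to\inf m$ as $L\to\infty$.
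\end{lemma}
\begin{proof}
Let $Q\in\mathcal C_L$ and $L\ge L_0\ge1$. Pack $Q$ with $\lfloor L/L_0\rfloor^n$ cubes $Q_i\in\mathcal C_{L_0}$, starting from a corner. The rest of $Q$ is covered by $CL_0L^{n-1}$ unit cubes. Glue the minimizers in the $Q_i$ to the affine function on the rest. With $\avg$ denoting the average over $i$, this gives
\[
J(Q)\le\avg J(Q_i)+C(L_0/L)I,\qquad |Z(Q)-\avg Z(Q_i)|\le CL_0/L .
\]
Both errors vanish if $L/L_0$ is an integer. Since $\Phi$ is monotone, convex and locally Lipschitz, $m(L)\le m(L_0)+C_\Phi L_0/L$, with no error term for integer $L/L_0$. Both assertions follow.
\end{proof}

For $\theta\in\{0,1\}$ and $0<\tau\le1$ we now take
\begin{equation}\label{Phi}
\ell(J,Z)=\max_{|\xi|=1}(\theta J+Z)\xi\cdot\xi,\qquad \Phi(J,Z)=\ell(J,Z)+\tau\big(\tr J+|J|^2+|Z|^2\big).
\end{equation}
Lemma \ref{llim} applies to both functions. Let $\ell_\infty$ be the limit it gives for $\ell$. Thus $\ell_\infty=\beta_\infty(\lambda)$ if $\theta=0$, and $\ell_\infty=H_\delta(\omega,\lambda)$ if $\theta=N=1$. From now on $m$ refers to $\Phi$. Note that $|m|\le C$ and $m\ge\ell_\infty$.

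\begin{lemma}\label{lext}
Let $L\ge1$, $j\in\mathbb N$ and $\Delta>0$ satisfy
\begin{equation}\label{good}
m(L)-m(jL)<\tau\Delta^2 .
\end{equation}
Then there is $Q\in\mathcal C_{jL}$ such that $\ell(J(Q),Z(Q))\ge\ell_\infty-C\tau$, and such that its partition into cubes $Q_i\in\mathcal C_L$ satisfies
\begin{equation}\label{flat}
\tr\big(\overline J-J(Q)\big)+\avg\big(|J(Q_i)-J(Q)|^2+|Z(Q_i)-Z(Q)|^2\big)\le\Delta^2 .
\end{equation}
Here $\overline J=\avg J(Q_i)\ge J(Q)$.
\end{lemma}
\begin{proof}
Write $\Phi(Q)=\Phi(J(Q),Z(Q))$. Choose $Q\in\mathcal C_{jL}$ with $\Phi(Q)\ge m(jL)-\tau$ and $m(L)-\Phi(Q)\le\tau\Delta^2$. The first inequality and (\ref{bounds}) give the lower bound for $\ell$.

Since $Z(Q)=\avg Z(Q_i)$, we have $\avg|Z(Q_i)|^2=|Z(Q)|^2+\avg|Z(Q_i)-Z(Q)|^2$. Similarly,
\[
\avg|J(Q_i)|^2=|J(Q)|^2+\avg|J(Q_i)-J(Q)|^2+2\tr\big(J(Q)(\overline J-J(Q))\big).
\]
The last term is non-negative, because both factors are non-negative matrices. By convexity and monotonicity, $\avg\ell(J(Q_i),Z(Q_i))\ge\ell(J(Q),Z(Q))$. Hence $\tau$ times the left hand side of (\ref{flat}) is at most $\avg\Phi(Q_i)-\Phi(Q)\le m(L)-\Phi(Q)$.
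\end{proof}

\section{Approximate eigenfunctions of $A_\eps$}\label{s6}

For $p\in\R^n$ define
\begin{equation}\label{iota}
\iota_\eps(p)=\inf_u\ \sup_w\ \frac{|B_\eps(u,w)|}{\|e^{p\cdot x}u\|_\eps\,\|e^{-p\cdot x}w\|_\eps},
\end{equation}
where $u$ and $w$ range over the non-zero compactly supported elements of $V$. We have $\iota_\eps(p)\le C$, and $\iota_\eps(p)$ does not change when the medium is translated. By the spectral theorem, $\iota_\eps(0)\ge\inf\{|\mu-\lambda|/(1+\mu):\mu\in\sigma(A_\eps)\}$. Also $0\in\sigma(A_\eps)$, as one sees from slowly varying test functions. Hence
\begin{equation}\label{dist}
\dist(\lambda,\sigma(A_\eps))\le C\iota_\eps(0).
\end{equation}

\begin{proposition}\label{pq}
Let $\lambda\notin\sigma(T)$ and $0<\eps\le r\le1\le R=jr$, with $j\in\mathbb N$. Let $Q\in\mathcal C_{R/\eps}$ be a cube whose partition into $j^n$ equal cubes satisfies (\ref{flat}). Let $\xi$ be a unit vector and $k\in\R$, and suppose that either
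\begin{itemize}
\item[\rm(a)] $p=0$, $|\omega|=1$, $k\ge0$ and $kJ(Q)\xi\cdot\xi\le C$, or
\item[\rm(b)] $N=1$, $p=\omega$ and $k=-1$.
\end{itemize}
Then, with $E=|kJ(Q)\xi-Z(Q)\xi|$,
\begin{equation}\label{res}
\iota_\eps(p)\le C\big(E+R^{-1}+\delta^{1/2}+r\delta^{-3/2}+\Delta\delta^{-1}\big).
\end{equation}
If $F_0=\emptyset$, the term $\delta^{1/2}$ can be omitted.
\end{proposition}

\begin{proof}
Put $K=\delta^{-1/2}$. In both cases $|k|\le CK^2$ and $|k|J(Q)\xi\cdot\xi\le C$, by (\ref{bounds}). We may assume that $rK^3$ is below a small constant, since otherwise (\ref{res}) is trivial. Translate the medium so that $\eps Q=\Q:=(-R/2,R/2)^n$, and write $\|f\|_\Q=R^{-n/2}\|f\|_{L^2(\Q)}$.

\textbf{Step 1.} Let $h$ minimize $\int a_\delta^\eps\nabla h\cdot\nabla h$ in $\Q$, with boundary values $(\omega\cdot x)\xi$. Let $h_1=(\omega\cdot x)\xi+\chi$ be obtained by gluing the corresponding minimizers in the cubes $\eps Q_i$, which have side $r$. Put $s=a_\delta^\eps\nabla h$ and $s_1=a_\delta^\eps\nabla h_1$, so that $\nabla\cdot s=0$ in $\Q$.

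By the minimality of $h$, the mean energy of $h_1-h$ equals $(\overline J-J(Q))\xi\cdot\xi\le\Delta^2$. Together with the Korn and Friedrichs inequalities in $H^1_0(\eps Q_i)$, this gives
\begin{equation}\label{c1}
\|s-s_1\|_\Q\le C\Delta,\qquad \|s_1\|_\Q\le C,\qquad \|\nabla\chi\|_\Q\le CK,\qquad \|\chi\|_\Q\le CrK .
\end{equation}
Pointwise, $|s|^2\le\nu^{-1}s\cdot\nabla h$ on $\eps F_1$ and $|s|^2\le\nu^{-1}\delta\,s\cdot\nabla h$ on $\eps F_0$. Hence
\begin{equation}\label{c2}
|k|^{1/2}\|s\|_\Q\le C,\qquad |k|^{1/2}\|s\mathbf 1_{\eps F_0}\|_\Q\le C\delta^{1/2}.
\end{equation}
By the Euler equation for (\ref{J}), the mean of $s_1\omega$ over $\eps Q_i$ is $J(Q_i)\xi$. The mean of $Z^\eps$ there is $Z(Q_i)$, and $\|Z^\eps\|_\Q\le C$. So (\ref{flat}), (\ref{c1}) and the Poincar\'e inequality in each $\eps Q_i$ give, for $\Psi\in H^1_0(\Q;\R^N)$,
\begin{multline}\label{c3}
\Big|\int_\Q(s\omega-J(Q)\xi)\cdot\Psi\,dx\Big|+\Big|\int_\Q(Z^\eps-Z(Q))\xi\cdot\Psi\,dx\Big|\\
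\le CR^{n/2}\big(\Delta\|\Psi\|+r\|\nabla\Psi\|\big).
\end{multline}

\textbf{Step 2.} Let $\zeta\in C_0^\infty(\Q)$ be the dilate of a fixed non-zero cut-off function, so that $0\le\zeta\le1$ and $|\nabla\zeta|\le C/R$. In case (b) let $\phi(t)=e^{-t}$. In case (a) let $\phi(t)$ be $\cos\sqrt k\,t$ or $\sin\sqrt k\,t$, whichever makes $\|\zeta\phi(\omega\cdot x)\|$ larger. Below, $\phi$ and its derivatives are evaluated at $\omega\cdot x$. In both cases
\[
\phi''=-k\phi,\qquad |\phi|\le e^{-p\cdot x},\qquad |\phi'|\le|k|^{1/2}e^{-p\cdot x},\qquad \|e^{p\cdot x}\zeta\phi\|_\Q\ge c>0 .
\]
Our approximate eigenfunction is
\begin{equation}\label{ans}
u=u_1+\lambda b^\eps U,\qquad u_1=U+\zeta\phi'\chi,\qquad U=\zeta\phi\,\xi .
\end{equation}
We have $\nabla u_1=\zeta\phi'\nabla h_1+\mathcal R$, where $\mathcal R=\phi\,\xi\otimes\nabla\zeta+\chi\otimes\nabla(\zeta\phi')$. From (\ref{c1}), Lemma \ref{lb} and $\eps\le r$ we obtain
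\begin{equation}\label{c4}
\begin{gathered}
\|e^{p\cdot x}\mathcal R\|_\Q\le C(R^{-1}+rK^3),\qquad \eps\|e^{p\cdot x}\nabla u\|_\Q\le C,\\
\|e^{p\cdot x}(u_1-U)\|_\Q+\eps\|e^{p\cdot x}\nabla u_1\|_\Q\le CrK^3 .
\end{gathered}
\end{equation}

The function $v=e^{p\cdot x}(u-u_1)$ belongs to $V_0^\eps$. By (H1) and (\ref{c4}),
\[
\|v\|\le C\eps\|\nabla v\|\le C[e^{p\cdot x}u]+CrK^3R^{n/2}.
\]
Hence $cR^{n/2}\le\|e^{p\cdot x}U\|\le C\|e^{p\cdot x}u\|_\eps+CrK^3R^{n/2}$. Since $rK^3$ is small,
\begin{equation}\label{low}
\|e^{p\cdot x}u\|_\eps\ge C^{-1}R^{n/2}.
\end{equation}

\textbf{Step 3.} Let $\|e^{-p\cdot x}w\|_\eps\le1$. Split $e^{-p\cdot x}w$ as in (\ref{split}) and multiply both parts by $e^{p\cdot x}$. This gives $w=\wt w+z$, where $z$ vanishes on $\eps F_1$ and
\[
\|e^{-p\cdot x}\wt w\|+\|e^{-p\cdot x}\nabla\wt w\|+\|e^{-p\cdot x}z\|+\eps\|e^{-p\cdot x}\nabla z\|\le C .
\]
In the rest of the proof, $O(t)$ denotes a quantity bounded by $CtR^{n/2}$. By (\ref{c4}), (\ref{comm}) and $|\nabla U|\le CKe^{-p\cdot x}$,
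\[
B_\eps(u,z)=q_0(u_1,z)-\lambda(u_1-U,z)+\lambda\big(B_\eps(b^\eps U,z)-(U,z)\big)=O(rK^3).
\]

It remains to estimate $B_\eps(u,\wt w)$. By (\ref{c4}), $q_0(u,\wt w)=O(\eps)$. Put $\Psi=\zeta\phi\wt w$, so that $\|\Psi\|\le C$ and $\|\nabla\Psi\|\le CK$. By (\ref{c4}) and (\ref{c3}),
\begin{equation}\label{mass}
\lambda(u,\wt w)=\int Z^\eps\xi\cdot\Psi\,dx+O(rK^3)=\int Z(Q)\xi\cdot\Psi\,dx+O(\Delta+rK^3).
\end{equation}
On $\eps F_1$ we have $a^\eps\nabla u=\zeta\phi's_1+a^\eps\mathcal R$. Replace $s_1$ by $s$ using (\ref{c1}), and extend the integration to $\eps F_0$ using (\ref{c2}). We find
\[
q_1(u,\wt w)=\int\zeta\phi'\,s\cdot\nabla\wt w\,dx+O\big(R^{-1}+rK^3+K\Delta+\delta^{1/2}\big).
\]
This is the only place where $\delta^{1/2}$ appears, and it comes from an integral over $\eps F_0$. Since $\nabla\cdot s=0$ and $\nabla(\zeta\phi')=-k\zeta\phi\,\omega+\phi'\nabla\zeta$, the bounds (\ref{c2}) and (\ref{c3}) give
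\begin{align*}
\int\zeta\phi'\,s\cdot\nabla\wt w\,dx&=k\int s\omega\cdot\Psi\,dx-\int\phi'\,(s\nabla\zeta)\cdot\wt w\,dx\\
&=k\int J(Q)\xi\cdot\Psi\,dx+O\big(K^2\Delta+rK^3+R^{-1}\big).
\end{align*}
Subtracting (\ref{mass}), we arrive at
\[
B_\eps(u,w)=O\big(E+R^{-1}+\delta^{1/2}+rK^3+K^2\Delta\big).
\]
Together with (\ref{low}) this proves (\ref{res}).
\end{proof}

Points of the spectrum of the soft phase are treated separately.

\begin{lemma}\label{lT}
If $\lambda\in\sigma(T)$, then $\iota_\eps(0)\le C\eps^{1/3}$.
\end{lemma}
\begin{proof}
We first work at the scale $\eps=1$. Given $L\ge1$, take $v\ne0$ in the domain of $T$ with $\|(T-\lambda)v\|\le L^{-1}\|v\|$. Then $[v]\le C\|v\|$. Take smooth functions $\zeta_i$ supported in cubes of side $L$, with $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\le CL^{-2}$. For $z\in V_0$ the product rule gives $|B_1(\zeta_iv,z)|\le c_i[z]$, where
\[
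c_i=C\Big(\|\zeta_i(T-\lambda)v\|+\big\||\nabla\zeta_i|\,(|v|+|\nabla v|)\big\|\Big).
\]
Since $\sum c_i^2\le CL^{-2}\sum\|\zeta_iv\|^2$, there is an $i$ with $\zeta_iv\ne0$ and $c_i\le CL^{-1}\|\zeta_iv\|$.

Rescaling $\zeta_iv$, we obtain $u\in V_0^\eps$, supported in a cube of side $\eps L$, such that $[u]=1$ and $|B_\eps(u,z)|\le CL^{-1}[z]$ on $V_0^\eps$. Let $\|w\|_\eps\le1$, and split $w=\wt w+z$ as in (\ref{split}). Then $q_1(u,\wt w)=0$ and $|q_0(u,\wt w)|\le C\eps$. The one-dimensional Sobolev inequality bounds the $L^2$ norm of $\wt w$ on a slab of width $\eps L$ by $(\eps L)^{1/2}\|\wt w\|_{H^1}$. Hence $|B_\eps(u,w)|\le C(L^{-1}+\eps+(\eps L)^{1/2})$. It remains to take $L=\eps^{-1/3}$.
\end{proof}

\section{Convergence of the spectra, optimality of the decay, and consequences}\label{s7}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Step 1.} Let $\lambda\notin\G$. Theorem \ref{th3}(a) gives $\|u\|\le C\|(A_\eps-\mu)u\|$ on the domain of $A_\eps$, for $\eps<\eps_0$ and $|\mu-\lambda|<\eps_0$. Since $A_\eps$ is self-adjoint, no such real $\mu$ lies in its spectrum. If $\lambda\in\sigma(T)$, both the convergence and (\ref{sum}) follow from Lemma \ref{lT} and (\ref{dist}).

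\textbf{Step 2.} Let $\lambda\notin\sigma(T)$ and $\beta_\infty(\lambda)\ge0$. Take $\theta=0$ and a unit vector $\omega$. For $\gamma\in\{\frac12,\frac14,\dots\}$ put
\begin{equation}\label{par}
\delta=\gamma^2,\quad \tau=\gamma,\quad R=\gamma^{-1},\quad r=\gamma^4,\quad j=\gamma^{-5},\quad \Delta=\gamma^3 .
\end{equation}
Call $\eps$ \emph{good for $\gamma$} if $\eps\le r$ and (\ref{good}) holds with $L=r/\eps$. For such $\eps$ let $Q$ be the cube given by Lemma \ref{lext}. The symmetric part $Z'$ of $Z(Q)$ has largest eigenvalue at least $-C\gamma$.

If this eigenvalue is negative, let $\xi$ be a corresponding unit eigenvector and put $k=0$. Otherwise, since $J(Q)>0$, the pencil $Z'-kJ(Q)$ has an eigenvalue $k\ge0$ with a unit eigenvector $\xi$, and $kJ(Q)\xi\cdot\xi=Z'\xi\cdot\xi\le C$. In either case $E\le C\gamma$, by the last bound in (\ref{bounds}). Proposition \ref{pq} and (\ref{dist}) now give
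\begin{equation}\label{goodest}
\dist(\lambda,\sigma(A_\eps))\le C\gamma\qquad\text{whenever $\eps$ is good for $\gamma$.}
\end{equation}
For fixed $\gamma$ the function $m$ has a limit at infinity, so every sufficiently small $\eps$ is good. Hence $\dist(\lambda,\sigma(A_\eps))\to0$.

\textbf{Step 3.} Let $\eps_i=2^{-i}\eps$ and $L_i=r/\eps_i$, and write $j=2^l$, where $l=5\log_2(1/\gamma)$. Fewer than $l+1$ indices have $\eps_i>r$. Over the remaining ones the sum of the non-negative numbers $m(L_i)-m(L_{i+l})$ telescopes, and is at most $2l\sup|m|$. Since $\tau\Delta^2=\gamma^7$, at most $C\gamma^{-7}\log(1/\gamma)$ of the $\eps_i$ fail to be good for $\gamma$. All the distances are at most $|\lambda|$. So by (\ref{goodest}) the sum in (\ref{sum}) is bounded by $C\sum_\gamma\gamma^8\gamma^{-7}\log(1/\gamma)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $H(p,\lambda)<0$, the assertion is contained in Theorem \ref{th3}(b). Let $H(p,\lambda)\ge0$, and suppose that $M_\eps(p)$ stays bounded along a sequence $\eps\to0$.

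\textbf{Step 1.} Since $H(0,\lambda)<0$, there is $t\in(0,1]$ with $H(tp,\lambda)=0$. For compactly supported $f,f'$, apply the three lines theorem to the entire function $z\mapsto\int f'e^{zp\cdot x}(A_\eps-\lambda)^{-1}(e^{-zp\cdot x}f)\,dx$. This gives $M_\eps(tp)\le M_\eps(0)^{1-t}M_\eps(p)^t$, and $M_\eps(0)$ is bounded. We may therefore assume that $H(p,\lambda)=0$ and $M_\eps(p)\le M$ along the sequence.

Use the parameters (\ref{par}), now with $\theta=1$ and $\omega=p$. For small $\eps$, Lemma \ref{lext} provides a cube $Q$ with
\[
-C\gamma\le J(Q)+Z(Q)\le H_\delta(p,\lambda)+\gamma .
\]
Proposition \ref{pq}(b) then gives $\limsup\iota_\eps(p)\le C(\gamma+H_{\gamma^2}(p,\lambda))$. Letting $\gamma\to0$, we conclude that $\iota_\eps(p)\to0$.

\textbf{Step 2.} We show that $\iota_\eps(p)$ is also bounded below along the sequence. For $w\in V$ and a compactly supported Lipschitz function $g$ we have Agmon's identity
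\begin{equation}\label{ag}
\|gw\|_\eps^2=B_\eps(w,g^2w)+\int|\nabla g|_\eps^2\,w^2dx+(1+\lambda)(gw,gw).
\end{equation}
Let $u\in V$ have compact support, and put $S=\sup|B_\eps(u,w)|/\|e^{-p\cdot x}w\|_\eps$, the supremum being taken as in (\ref{iota}). Let $w=(A_\eps-\lambda)^{-1}(e^{2p\cdot x}u)$. By self-adjointness $M_\eps(-p)\le CM$, so $\|e^{-p\cdot x}w\|\le CM\|e^{p\cdot x}u\|$.

Take $\zeta\in C_0^\infty$ equal to $1$ near the support of $u$, with $|\zeta|,|\nabla\zeta|\le1$. Identity (\ref{ag}) with $g=\zeta e^{-p\cdot x}$ gives $\|e^{-p\cdot x}\zeta w\|_\eps\le C(1+M)\|e^{p\cdot x}u\|$. Since $B_\eps(u,\zeta w)=(u,e^{2p\cdot x}u)$, it follows that $\|e^{p\cdot x}u\|\le C(1+M)S$. Identity (\ref{ag}) for $u$, with $g=\zeta e^{p\cdot x}$, gives
\[
\|e^{p\cdot x}u\|_\eps^2\le S\|e^{p\cdot x}u\|_\eps+C\|e^{p\cdot x}u\|^2 .
\]
Hence $\|e^{p\cdot x}u\|_\eps\le C(1+M)S$ for every $u$. Thus $\iota_\eps(p)\ge(C(1+M))^{-1}$, which contradicts Step 1.
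\end{proof}

Theorem \ref{th1} can be applied to each realization of a random medium separately. This answers the question discussed in the introduction.

\begin{corollary}
If almost every realization of a random medium satisfies (\ref{ell}), (H1) and (H2), then $\sigma(A_\eps)\to\G$ almost surely. In particular, for the stationary ergodic media of \cite{CCV,CapSys} the set $\G$ is the limit spectrum, with no condition on the correlations.
\end{corollary}

For identical inclusions the limit depends on their positions through a single number. Let $N=1$ and $\varrho=1$, and let $D$ be a bounded smooth domain with connected exterior. Let $F_0=\bigcup_{y\in\Lambda}(y+D)$, where $\Lambda\ne\emptyset$ and the translates are at mutual distances bounded below. Suppose that $a$ equals a constant $a_0$ on $F_0$; on $F_1$ it is arbitrary. Let $\lambda_i$, $\varphi_i$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-a_0\nabla\cdot\nabla$ in $D$, and put
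\[
\Gamma(\lambda)=\sum_i\frac{(\int_D\varphi_i\,dy)^2}{\lambda_i-\lambda},\qquad
d_-=\lim_{L\to\infty}\inf_{Q\in\mathcal C_L}\frac{\#(\Lambda\cap Q)}{L^n}.
\]

\begin{corollary}
For every such set $\Lambda$ the spectra converge to
\[
\{\lambda_i\}\cup\{\lambda\ge0:\ \lambda\notin\{\lambda_i\},\ 1+d_-\lambda\Gamma(\lambda)\ge0\}.
\]
The limit has a gap in $[0,\infty)$ if and only if $\Lambda$ meets every ball of some fixed radius.
\end{corollary}
\begin{proof}
Here $\sigma(T)=\{\lambda_i\}$, and $\G\subset[0,\infty)$ by Theorem \ref{th1}. Uniformly in $Q\in\mathcal C_L$,
\[
Z(Q)=\lambda+\lambda^2\Gamma(\lambda)L^{-n}\#(\Lambda\cap Q)+O(1/L).
\]
If $\lambda\ge0$ and $\Gamma(\lambda)\ge0$, then $\beta_\infty(\lambda)\ge0$. If $\Gamma(\lambda)<0$, then $\beta_\infty(\lambda)=\lambda(1+d_-\lambda\Gamma(\lambda))$. This gives the formula. Finally, $\Gamma(\lambda)\to-\infty$ as $\lambda\downarrow\lambda_1$, and $d_->0$ is equivalent to the stated condition on $\Lambda$.
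\end{proof}

The counting argument gives new information even when there is no soft phase. A periodic operator with bounded measurable coefficients can have infinitely many gaps \cite{AGQ}. We show that only a bounded number of gaps can be wide, whether the medium is periodic or not.

\begin{theorem}\label{th4}
Let $A=-\varrho^{-1}\nabla\cdot a\nabla$ on $\R^n$, with arbitrary measurable coefficients satisfying (\ref{ell}). For $0<w<1$, the number of gaps $(\alpha,\alpha')\subset(0,\infty)$ of $\sigma(A)$ with $1-\alpha/\alpha'\ge w$ is at most $Cw^{-3}\log(2/w)$, where $C=C(n,N,\nu)$.
\end{theorem}
\begin{proof}
Take $F_0=\emptyset$ and $\lambda=1$. Then $\sigma(A_\eps)=\eps^{-2}\sigma(A)$, and $Z(Q)=\langle\varrho\rangle_QI$ is symmetric and positive. We repeat Steps 2 and 3 of the proof of Theorem \ref{th1} with
\[
\delta=\tau=1,\qquad r=\Delta=\gamma,\qquad R=\gamma^{-1},\qquad j=\gamma^{-2}.
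\]
Now $E=0$, and the term $\delta^{1/2}$ is absent from (\ref{res}). Hence $\dist(1,\sigma(A_{2^{-i}\eps}))\le C_1\gamma$ for all but $C\gamma^{-2}\log(1/\gamma)$ indices $i\ge0$.

The constants are the same for all dilates of the medium. So for each $t>0$, at most $C\gamma^{-2}\log(1/\gamma)$ of the points $4^it$, $i\in\mathbb Z$, lie in the set
\[
X_\gamma=\{\mu>0:\ \dist(\mu,\sigma(A))>C_1\gamma\mu\}.
\]
Integrating over $t\in[1,4)$, we get $\int_{X_\gamma}d\mu/\mu\le C\gamma^{-2}\log(1/\gamma)$. Choose the largest admissible $\gamma$ with $C_1\gamma<w/3$. The middle third of each gap in question lies in $X_\gamma$, and contributes at least $w/3$ to this integral. The bound follows.
\end{proof}

\begin{remark}
The estimate (\ref{sum}) cannot be replaced by a rate in $\eps$ which is valid for all media. Indeed, with $F_0=\emptyset$, a suitable dilate of a periodic medium with a gap has that gap around $\lambda=1$ at any prescribed $\eps$. We do not claim that the exponents $8$ in (\ref{sum}) and $3$ in Theorem \ref{th4} are optimal. The optimality in Theorem \ref{th2} concerns the resolvent; an individual defect mode in a disordered medium may decay faster.
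\end{remark}

\end{document}
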